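\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The Monge-Amp\`ere equation in cones and reflection]
{The Monge-Amp\`ere equation in planar cones and Schwarz reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, by one Schwarz reflection, of the expansion theorems of
Huang and Shen for the Monge-Amp\`ere equation in a planar cone. The proof also
shows that the expansions converge, and that logarithms occur only at a right angle.
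\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In this paper, we give an elementary derivation of the expansion of a solution of
$\det D^2u=1$ with quadratic boundary values at a convex corner in the plane.

The question comes from the boundary regularity theory of the Dirichlet problem
\begin{equation}\label{eq-dirichlet}
\det D^2u=f>0\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega.
\end{equation}
In a smooth uniformly convex domain, smooth data give a convex solution which is smooth
up to the boundary; see Krylov \cite{Kry} and Caffarelli-Nirenberg-Spruck \cite{CNS}.
Trudinger-Wang \cite{TW} and Savin \cite{Sav} proved boundary $C^{2,\alpha}$ estimates
under optimal hypotheses. For convex polygons, Le-Savin \cite{LS} obtained global
$C^{2,\alpha}$ estimates when a convex strict subsolution of class $C^2(\overline\Omega)$
exists. Polytopes in higher dimensions were treated by Huang-Shen \cite{HS2}.
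What happens at a vertex of a polygon beyond $C^{2,\alpha}$ was described by Huang-Shen
\cite{HS} in the following model.

Fix $\mu\in(0,1)$. In polar coordinates $(r,\theta)$, set
$$V_\mu=\{r>0,\ 0<\theta<\mu\pi\},\qquad S_\rho=\overline{V_\mu\cap B_\rho(0)}.$$
We call the rays $\theta=0$ and $\theta=\mu\pi$ the {\it edges}. Consider
\begin{align}
\label{eq-MA}\det D^2u&=1&&\text{in }V_\mu\cap B_1(0),\\
\label{eq-bdry}u&=\tfrac12|x|^2&&\text{on }\partial V_\mu\cap B_1(0),
\end{align}
and suppose that, for some $\alpha\in(0,1)$,
\begin{equation}\label{eq-setup}
v:=u-\tfrac12|x|^2\in C^{2,\alpha}(S_1),\qquad D^2v(0)=0.
\end{equation}
Let $n$ be the least integer greater than $2\mu$, so that $n=1$ for $\mu<1/2$ and $n=2$
for $\mu\ge1/2$. The {\it index set} of \cite{HS} can be written as
\begin{equation}\label{eq-index}
\mathcal I=\Big\{\frac1\mu\Big\}\cup
\Big\{\frac{n+l}{\mu}+j\sigma\ \Big|\ j,l=0,1,2,\dots\Big\},
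\qquad \sigma=\frac n\mu-2>0.
\end{equation}
Its elements are listed as $1/\mu=\mu_1<\mu_2<\cdots$. Note that $\mu_n=n/\mu=2+\sigma$.

\begin{theoremA}[Theorems 1.1 and 1.4 in \cite{HS}]
Let $u$ satisfy \eqref{eq-MA}-\eqref{eq-setup}. There are functions
$c_{k,j}\in C^\infty[0,\mu\pi]$, vanishing at both endpoints, such that for every
$m\ge n$, near the vertex,
\begin{equation}\label{eq-HS}
\Big|v-\sum_{k=n}^m\sum_{j=0}^{k-n}c_{k,j}(\theta)r^{\mu_k}(-\ln r)^j\Big|
\le C_m\theta(\mu\pi-\theta)r^{\mu_{m+1}}(-\ln r)^m.
\end{equation}
\end{theoremA}

The proof in \cite{HS}, the only one known to us, treats the equation as the perturbation
$\Delta v=-\det D^2v$ of the Laplace equation. It uses a linear asymptotic theory on a
half-strip, a Schauder bootstrap to reach the first exponent, and an induction on $m$
with several cases. Resonant exponents are handled separately and account for the
logarithms. We instead solve the equation exactly, so that no elliptic estimate,
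induction or discussion of resonances is needed. This gives Theorem A in the following
stronger form.

\begin{theorem}\label{thm-1}
Let $\mu\in(0,1/2)$ and let $u$ satisfy \eqref{eq-MA}-\eqref{eq-setup}. There are real
analytic functions $c_k$ on $[0,\mu\pi]$, vanishing at both endpoints, such that for
every $m\ge1$,
\begin{equation}\label{eq-exp-1}
\Big|v-\sum_{k=1}^mc_k(\theta)r^{\mu_k}\Big|\le C_m\theta(\mu\pi-\theta)r^{\mu_{m+1}}
\quad\text{in }V_\mu\cap B_1(0).
\end{equation}
Here $C_m$ depends only on $m$, $\mu$, $\alpha$ and $\|v\|_{C^{2,\alpha}(S_1)}$, and $c_1$
is a constant multiple of $\sin(\theta/\mu)$. The full series converges to $v$ near the
vertex.
\end{theorem}

\begin{theorem}\label{thm-2}
Let $\mu\in[1/2,1)$ and let $u$ satisfy \eqref{eq-MA}-\eqref{eq-setup}.

$\mathrm{(i)}$ If $\mu>1/2$, the conclusions of Theorem \ref{thm-1} hold with $c_1=0$.

$\mathrm{(ii)}$ If $\mu=1/2$, so that $\mu_k=2k$, there are real analytic functions
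$c_{k,j}$ on $[0,\pi/2]$, vanishing at both endpoints, such that for every $m\ge2$,
\begin{equation}\label{eq-exp-2}
\Big|v-\sum_{k=2}^m\sum_{j=0}^{k-2}c_{k,j}(\theta)r^{2k}(-\ln r)^j\Big|
\le C_m\theta\Big(\frac\pi2-\theta\Big)r^{2m+2}(1-\ln r)^{m-1}
\end{equation}
in $V_{1/2}\cap B_1(0)$, with $C_m$ as in Theorem \ref{thm-1}. The full series converges
to $v$ near the vertex.
\end{theorem}

\begin{remark}\label{rem-const}
These theorems give \eqref{eq-HS} for all $r\le1/2$. Since at least one logarithm is left
to spare, they also give \eqref{eq-HS} with $C_m=1$ on a smaller sector, whose radius
depends on $m$, $\mu$, $\alpha$ and $\|v\|_{C^{2,\alpha}(S_1)}$. In \cite{HS} only the
dependence of $C_m$ on $m$ and $\mu$ is displayed. Example \ref{eg-const} shows that the
constant and the radius cannot both be independent of $u$.
\end{remark}

The starting point is classical: the gradient graph of a solution of \eqref{eq-MA} is a
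holomorphic curve. This goes back to Lewy \cite{Lewy} and J\"orgens \cite{Jor}, and is
often expressed through the partial Legendre transform. It was used by Smith \cite{Smith}
for rigidity in a half-plane, and by Rakshit-Sen \cite{RS} for the second boundary value
problem. Opening a corner by a power map and then reflecting is the standard treatment of
harmonic functions in a sector, and Le-Savin \cite{LS} apply it to the linearization of
\eqref{eq-MA}-\eqref{eq-bdry}. What we add is a holomorphic coordinate on the gradient
graph in which {\it both edges remain straight}; see \eqref{eq-w} and \eqref{eq-w-right}.
In this coordinate the reflection applies to the nonlinear problem itself. We then return
to $x$ by the usual device of treating different powers of $r$ as independent variables
in the implicit function theorem. Unlike the method of \cite{HS}, the argument is tied to
a constant right-hand side and quadratic boundary values.

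Section \ref{sec-exp} contains the whole proof. In Section \ref{sec-reg} we show that
solutions are analytic at a vertex of angle $\pi/3,\pi/4,\dots$, and give two examples.

\section{Asymptotic Expansions}\label{sec-exp}

We work in complex notation. Set
$$z=x_1+ix_2=re^{i\theta},\qquad g=v_z=\tfrac12(v_{x_1}-iv_{x_2}).$$
A positive constant is called {\it controlled} if it depends only on $\mu$, $\alpha$,
$\|v\|_{C^{2,\alpha}(S_1)}$ and, where relevant, the order of a derivative or of an
expansion. In this section $C$, $\rho$, $\delta$ and $r_0$ are controlled.

Since $v$ vanishes on two non-parallel edges, $Dv(0)=0$. Hence \eqref{eq-setup} gives
\begin{equation}\label{eq-g-small}
|g|+r|Dg|\le Cr^{1+\alpha}.
\end{equation}
We have $rv_r=2\re(zg)$ and $v_\theta=-2\im(zg)$. In particular, by \eqref{eq-bdry},
\begin{equation}\label{eq-g-bdry}
\re(zg)=0\quad\text{on the edges}.
\end{equation}
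Finally, $\det D^2u-1=\Delta v+\det D^2v=4(v_{z\bar z}+v_{z\bar z}^2-|v_{zz}|^2)$, so that
\eqref{eq-MA} takes the form
\begin{equation}\label{eq-wedge}
d(z+\bar g)\wedge dg=\big((1+v_{z\bar z})v_{z\bar z}-|v_{zz}|^2\big)\,dz\wedge d\bar z=0.
\end{equation}

The expansions will be the Taylor series of the function $\Phi$ in the next statement.

\begin{theorem}\label{thm-Phi}
Let $u$ satisfy \eqref{eq-MA}-\eqref{eq-setup}. There is a real analytic function $\Phi$
on $[-\delta,\delta]^2\times[0,\mu\pi]$, with controlled $C^N$ norm for each $N$, such that
$$v=r^{n/\mu}\,\Phi(s,t,\theta)\quad\text{for }0<r\le r_0,$$
where
\begin{equation}\label{eq-st}
t=r^{1/\mu},\qquad
s=\begin{cases}r^\sigma&\text{if }\mu\ne1/2,\\ -r^2\ln r&\text{if }\mu=1/2.\end{cases}
\end{equation}
\end{theorem}

We need two lemmas on changes of variable that respect the edges. Powers and logarithms
of points of $\overline{V_\mu}$ are taken with argument in $[0,\mu\pi]$.

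\begin{lemma}\label{lem-homeo}
Let $w\in C^1(S_\rho;\mathbb C)$ satisfy
\begin{equation}\label{eq-admissible}
w(0)=0,\qquad \|D(w-z)\|\le\tfrac12,\qquad w/z\text{ is real on the edges},
\end{equation}
where $\|\cdot\|$ is the operator norm. Then $w$ extends to a homeomorphism of $\mathbb C$,
with $|w-z|\le|z|/2$, that maps $V_\mu$ onto itself and each edge onto itself.
\end{lemma}

\begin{proof}
Let $E=w-z$, and let $P$ be the nearest point projection onto the convex set $S_\rho$.
Extend $w$ as $z+E(Pz)$. This is the identity plus a contraction, hence a homeomorphism of
$\mathbb C$, and $|w-z|\le\frac12\min\{|z|,\rho\}$. Since $P$ maps each edge into itself,
$w/z\in[\frac12,\frac32]$ on the edges, and so $w$ maps each edge onto itself. Thus $w$
permutes the two components of $\mathbb C\setminus\partial V_\mu$. It cannot exchange them,
because $w-z$ is bounded.
\end{proof}

\begin{lemma}\label{lem-reflect}
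Let $\rho<1$. Suppose that $w$ is as in Lemma \ref{lem-homeo} and that $dw\wedge dg=0$ in
the interior of $S_\rho$. Then
\begin{equation}\label{eq-G}
g=w^{1+\sigma}G(w^{1/\mu})\quad\text{for }z\in S_{\rho/4},
\end{equation}
where $G$ is holomorphic in the disc $|\zeta|<(\rho/2)^{1/\mu}$, $|G|\le C$, and
$G(0)\in i\mathbb R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-homeo} and the inverse function theorem, $g$ is a continuous function of
$w\in S_{\rho/2}$, of class $C^1$ in the interior. It is holomorphic there, since
$0=dw\wedge dg=g_{\bar w}\,dw\wedge d\bar w$. Hence $iwg$ is a holomorphic function of
$\zeta=w^{1/\mu}$ in the upper half of the disc, continuous up to the boundary. It is real
on the diameter, by \eqref{eq-g-bdry} and \eqref{eq-admissible}. By the Schwarz reflection
principle, it extends holomorphically to the whole disc.

By \eqref{eq-g-small}, $wg=o(|w|^2)=o(|\zeta|^{2\mu})$, so $wg$ vanishes at $\zeta=0$ to
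order at least $n$. Take $G=wg/\zeta^n$. Then \eqref{eq-G} holds, because
$\zeta^n=w^{2+\sigma}$ and $|w|<\rho/2$ on $S_{\rho/4}$. The function $iG$ is real on the
diameter, and the maximum modulus principle gives $|G|\le(\rho/2)^{-1-\sigma}\max|g|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-Phi} for $\mu\ne1/2$]
{\it Step 1. The coordinate.} Set
\begin{equation}\label{eq-w}
w=z+g+\bar g+i\lambda g,\qquad\lambda=\tan\mu\pi.
\end{equation}
Then $dw\wedge dg=0$ by \eqref{eq-wedge}. At a point of an edge, \eqref{eq-g-bdry} says
that $g=ibe^{-i\theta}$ with $b$ real. Therefore
$$\im(e^{-i\theta}w)=\im\big(2be^{-i\theta}\sin\theta-\lambda be^{-2i\theta}\big)
=2b\sin\theta\,(\lambda\cos\theta-\sin\theta),$$
which is zero both for $\theta=0$ and for $\theta=\mu\pi$. Together with
\eqref{eq-g-small}, this gives \eqref{eq-admissible} for small $\rho$. So \eqref{eq-G}
holds.

{\it Step 2. Return to $z$.} Write $w=ze^\xi$. As $|w/z-1|\le1/2$, we may take
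$|\xi|\le\ln2$, and then $\log w=\ln r+i\theta+\xi$. With $t=r^{1/\mu}$, formula
\eqref{eq-G} reads
\begin{equation}\label{eq-Gamma}
g=r^{1+\sigma}\Gamma,\qquad
\Gamma(t,\theta,\xi)=e^{(1+\sigma)(i\theta+\xi)}\,G\big(te^{(i\theta+\xi)/\mu}\big).
\end{equation}
Dividing \eqref{eq-w} by $z$ and taking the principal logarithm, we get
\begin{equation}\label{eq-fixed}
\xi=\log\Big(1+se^{-i\theta}\big(\Gamma+\overline\Gamma+i\lambda\Gamma\big)\Big).
\end{equation}

Now regard $s,t\in(-2\delta,2\delta)$ and $\theta\in\mathbb R$ as independent parameters.
For small $\delta$ and $|\xi|\le1$, Cauchy's estimates for $G$ give controlled bounds for
$\Gamma$ and each of its derivatives. The right-hand side of \eqref{eq-fixed} is real
analytic in $(s,t,\theta,\re\xi,\im\xi)$. Because of the factor $s$, for small $\delta$ it
maps the disc $|\xi|\le1$ into its interior, with Lipschitz constant at most $1/2$. So
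\eqref{eq-fixed} has exactly one solution $\xi(s,t,\theta)$ in this disc. This solution is
real analytic by the implicit function theorem, and differentiating \eqref{eq-fixed} gives
controlled bounds for its derivatives.

Choose $r_0\le\rho/4$ so that the values \eqref{eq-st} are at most $\delta$ for $r\le r_0$.
For these values, $\xi(s,t,\theta)=\log(w/z)$ by uniqueness. Since $v_\theta=-2\im(zg)$ and
$v=0$ for $\theta=0$, the theorem follows with
\begin{equation}\label{eq-Phi}
\Phi(s,t,\theta)=-2\int_0^\theta
\im\Big(e^{i\tau}\,\Gamma\big(t,\tau,\xi(s,t,\tau)\big)\Big)\,d\tau,
\end{equation}
because $2+\sigma=n/\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} and Theorem \ref{thm-2}$\,\mathrm{(i)}$]
Expand
\begin{equation}\label{eq-Taylor}
\Phi(s,t,\theta)=\sum_{j,l\ge0}\phi_{j,l}(\theta)s^jt^l.
\end{equation}
The coefficients are real analytic. Since $[0,\mu\pi]$ is compact, the series converges
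absolutely and uniformly for small $|s|$ and $|t|$. We have
$r^{n/\mu}s^jt^l=r^{(n+l)/\mu+j\sigma}$, and by \eqref{eq-index} these exponents are exactly
the $\mu_k$ with $k\ge n$. Let $c_k$ be the sum of the finitely many $\phi_{j,l}$ with
exponent $\mu_k$; in particular $c_1=0$ if $n=2$. Then $v=\sum_kc_k(\theta)r^{\mu_k}$ near
the vertex. As $\xi(0,0,\theta)=0$ and $G(0)\in i\mathbb R$, \eqref{eq-Phi} shows that
$c_n=\Phi(0,0,\cdot)$ is a multiple of $\sin(n\theta/\mu)$.

Let $R=v-\sum_{k\le m}c_k(\theta)r^{\mu_k}$. Taylor's formula in $(s,t)$ of sufficiently
high order, applied to $\Phi$ and $\Phi_\theta$, gives
\begin{equation}\label{eq-R}
|R|+|R_\theta|\le Cr^{\mu_{m+1}}
\end{equation}
for $r\le r_0$. This extends to $r_0\le r<1$, where the left-hand side has a controlled
bound. On an edge $v=0$, so $\sum_{k\le m}c_kr^{\mu_k}=O(r^{\mu_{m+1}})$ there, which
forces $c_1=\dots=c_m=0$ at both endpoints. Thus $R=0$ on the edges. Integrating
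$R_\theta$ from the nearer edge, we obtain
$$|R|\le C\min\{\theta,\mu\pi-\theta\}\,r^{\mu_{m+1}}
\le\frac{2C}{\mu\pi}\,\theta(\mu\pi-\theta)\,r^{\mu_{m+1}}.$$
This is \eqref{eq-exp-1}.
\end{proof}

It remains to treat the right angle, where $\tan\mu\pi$ is infinite. The same proof works
once the constant $\lambda$ is replaced by $\frac4\pi\log w$.

\begin{proof}[Proof of Theorem \ref{thm-Phi} for $\mu=1/2$ and of
Theorem \ref{thm-2}$\,\mathrm{(ii)}$]
Here $n=\sigma=2$.

{\it Step 1.} We look for $w=ze^\xi$, with $\log w=\log z+\xi$, such that
\begin{equation}\label{eq-w-right}
w=z+g+\bar g+\frac{4i}\pi\,g\log w.
\end{equation}
After division by $z$, this equation becomes
$$e^\xi=1+A+B\xi,\qquad\text{where}\quad B=\frac{4ig}{\pi z},\quad
A=\frac{g+\bar g}{z}+B\log z.$$
By the implicit function theorem, for small $(A,B)\in\mathbb C^2$ it has a unique small
solution $\xi=\Xi(A,B)$. The function $\Xi$ is holomorphic, vanishes at the origin, and by
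uniqueness is real for real $A$ and $B$. By \eqref{eq-g-small},
$$|A|+|B|+r|DA|+r|DB|\le Cr^\alpha(1-\ln r).$$
Hence, for small $\rho$, the map $w=ze^{\Xi(A,B)}$ belongs to $C^1(S_\rho)$, with $w(0)=0$
and $\|D(w-z)\|\le Cr^\alpha(1-\ln r)\le1/2$.

On the edge $\theta=0$, $g$ is imaginary by \eqref{eq-g-bdry}, so $B$ and $A=B\ln r$ are
real. On the edge $\theta=\pi/2$, $g$ is real, so
$$B=\frac{4g}{\pi r}\qquad\text{and}\qquad
A=\frac{2g}{ir}+B\Big(\ln r+\frac{i\pi}2\Big)=B\ln r$$
are again real. This proves \eqref{eq-admissible}. Differentiating \eqref{eq-w-right} and
using \eqref{eq-wedge}, we find
$$\Big(1-\frac{4ig}{\pi w}\Big)\,dw\wedge dg=0.$$
The first factor does not vanish if $\rho$ is small. So Lemma \ref{lem-reflect} applies.

{\it Step 2.} We again have \eqref{eq-Gamma}. With $t=r^2$ and $s=-r^2\ln r$, equation
\eqref{eq-w-right} becomes
$$\xi=\log\Big(1+te^{-i\theta}\big(\Gamma+\overline\Gamma\big)
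+\frac{4i}\pi\big(t(i\theta+\xi)-s\big)e^{-i\theta}\Gamma\Big).$$
Every term after the $1$ has a factor $s$ or $t$. The right-hand side is therefore a real
analytic contraction, as in \eqref{eq-fixed}, and the same formula \eqref{eq-Phi} proves
Theorem \ref{thm-Phi}.

{\it Step 3.} Expand $\Phi$ as in \eqref{eq-Taylor}. Now $r^4s^jt^l=r^{2k}(-\ln r)^j$ with
$k=2+j+l$, so we set $c_{k,j}=\phi_{j,k-2-j}$. The sum in \eqref{eq-exp-2} is then $r^4$
times the Taylor polynomial of $\Phi$ of degree $m-2$ in $(s,t)$. Hence it converges to $v$
near the vertex as $m\to\infty$, and the remainder $R$ satisfies
$$|R|+|R_\theta|\le Cr^4(s+t)^{m-1}=Cr^{2m+2}(1-\ln r)^{m-1}.$$
As after \eqref{eq-R}, this bound extends to all $r<1$ and forces the $c_{k,j}$ to vanish at
both endpoints. Integrating $R_\theta$ from the nearer edge gives \eqref{eq-exp-2}.
\end{proof}

\section{Regularity of Solutions at the vertex}\label{sec-reg}

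This section is not needed for the theorems above. We first record a consequence of the
formula \eqref{eq-G}.

\begin{cor}\label{cor-analytic}
Let $\mu=1/N$ for an integer $N\ge3$, and let $u$ satisfy \eqref{eq-MA}-\eqref{eq-setup}.
Then $u$ extends real analytically to a full neighbourhood of the origin.
\end{cor}

\begin{proof}
The function $g=w^{N-1}G(w^N)$ is holomorphic in a full disc around $w=0$, and is
$O(|w|^2)$. By \eqref{eq-w}, $z=w-g-\bar g-i\lambda g$ is then a real analytic local
diffeomorphism at $w=0$. Hence $Dv$ extends real analytically in $x$, and so does
$v(x)=\int_0^1x\cdot Dv(\tau x)\,d\tau$.
\end{proof}

For $c\in(0,1)$, let $P_c^\pm=\frac12|x|^2\pm\sqrt{1-c}\,x_1x_2$. By \cite[Theorem 1.3]{LS},
for some $\alpha>0$ there is a solution $\overline P_c$ of $\det D^2u=c$ in $V_{1/2}$, of
class $C^{2,\alpha}$ up to the boundary and equal to $\frac12|x|^2$ on the edges, such that
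$$P_c^-<\overline P_c<P_c^+\ \text{ in }V_{1/2},\qquad
\overline P_c=P_c^++O(|x|^{2+\alpha})\ \text{ near }0.$$
A linear change of variables taking $P_c^+$ to $\frac12|x|^2$ turns $\overline P_c$ into a
solution of \eqref{eq-MA}-\eqref{eq-setup} defined on all of $V_\mu$, where $\mu\in(0,1/2)$
and $\cos\mu\pi=\sqrt{1-c}$. Huang-Shen \cite[Corollary 3.3]{HS} showed that
$\overline P_c$ is not smooth at the origin when $1/\mu$ is not an integer. By Corollary
\ref{cor-analytic}, it is analytic there in all the remaining cases.

The same solution justifies the last assertion of Remark \ref{rem-const}.

\begin{example}\label{eg-const}
Let $\mu\in(0,1/2)$, and let $u$ be the solution on $V_\mu$ just described. Then $v<0$ in
$V_\mu$ and $v/|x|^2$ is bounded. As the series in Theorem \ref{thm-1} converges to $v$,
there is a first $m$ with $c_m\not\equiv0$. For $L\ge1$, the functions $L^{-2}u(Lx)$ satisfy
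\eqref{eq-MA}-\eqref{eq-setup} and are uniformly bounded on $S_1$. Their expansions up to
order $m$ consist of the single term $L^{\mu_m-2}c_m(\theta)r^{\mu_m}$. This is unbounded as
$L\to\infty$ at each point with $c_m(\theta)\ne0$. So \eqref{eq-HS} cannot hold on a fixed
sector with a constant independent of the solution.
\end{example}

Our last example shows that logarithms do occur at a right angle.

\begin{example}\label{eg-log}
Let $\mu=1/2$. For $w\in S_\rho$ with $\rho$ small, set
$$g=iw^3,\qquad z=w-g-\bar g-\frac{4i}\pi\,g\log w.$$
The map $w\mapsto z$ is $C^2$, and its differential at $0$ is the identity. On the two edges,
$z/w=1\pm\frac4\pi|w|^2\ln|w|$ is real. By Lemma \ref{lem-homeo}, with the roles of $z$ and
$w$ exchanged, $g$ is a $C^2$ function of $z\in S_{\rho/2}$. It satisfies \eqref{eq-g-bdry},
because $wg=iw^4$ is imaginary on the edges.

Since $z+\bar g$ and $g$ are holomorphic in $w$, we have $d(z+\bar g)\wedge dg=0$. The real
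part of this identity says that $\re(g\,dz)$ is closed. So $g=v_z$ for a real function
$v\in C^3(S_{\rho/2})$ with $v(0)=0$. Then $v=0$ on the edges, $D^2v(0)=0$, and
$u=\frac12|x|^2+v$ solves $\det D^2u=1$ by the computation in \eqref{eq-wedge}. A quadratic
rescaling of $u$ thus satisfies \eqref{eq-MA}-\eqref{eq-setup}. From
$w=z-\frac4\pi z^3\ln r+O(r^3)$ we get $zg=iz^4-\frac{12i}\pi z^6\ln r+O(r^6)$. Integrating
$v_\theta=-2\im(zg)$ yields
$$v=-\frac12r^4\sin4\theta+\frac4\pi r^6\ln r\,\sin6\theta+O(r^6).$$
\end{example}

\end{document}
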